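\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\tT}{\widetilde\Theta}

\begin{document}

\title[An ergodic deterministic thermostat]
{An ergodic deterministic thermostat with a dimension-free rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Thermostat, Nos\'e-Hoover, ergodicity, decay of correlations,
molecular dynamics, sampling}

\begin{abstract}
A deterministic thermostat computes canonical averages correctly only if
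it is ergodic, and the Nos\'e-Hoover thermostat is known to fail this test.
We give an explicit, smooth, time-reversible thermostat, with a smooth
invariant measure, that is ergodic for every smooth periodic potential and
for every confining potential with bounded derivatives of orders two to
four. Each degree of freedom has one thermostat variable, which is forced
by two cat maps.

If the Gibbs measure satisfies a Poincar\'e inequality with spectral gap
$m\le1$, we prove that correlations of arbitrary square integrable physical
observables decay like $Ce^{-cmt}$. The parameters of the forcing and the
constants $C$ and $c$ depend only on a bound for the interaction strength
per degree of freedom, and not on the number of particles. Up to such
constants, this deterministic dynamics converges as fast as the overdamped
Langevin diffusion.
\end{abstract}

\maketitle

\section{Introduction}

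The quantities measured on a molecular system in contact with a heat bath
are averages
\begin{equation}\label{gibbs}
\langle A\rangle=\int A(q,p)\,d\mu(q,p),\qquad
d\mu=\frac{e^{-H}\,dq\,dp}{\int e^{-H}\,dq\,dp},\qquad
H=\tfrac12|p|^2+V(q).
\end{equation}
Here $q$ and $p$ have $n$ scalar components, and the variables are scaled
so that the masses and the temperature equal one. Since $n$ is far too
large for quadrature, one modifies Newton's equations by a thermostat that
preserves $d\mu$, in the hope that
\begin{equation}\label{ergo}
\lim_{T\to\infty}\frac1T\int_0^TA(q(t),p(t))\,dt=\langle A\rangle
\end{equation}
for almost every initial condition. To be useful, the convergence should
not deteriorate as $n$ grows.

The best known deterministic thermostats are those of Nos\'e \cite{Nose} and
Hoover \cite{Hoover}, the Nos\'e-Hoover chain \cite{MKT}, and their variants
\cite{KBB,TBS}. Legoll, Luskin and Moeckel \cite{LLM} proved by KAM theory
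that \eqref{ergo} fails for the Nos\'e-Hoover harmonic oscillator with a large
thermostat mass. This was extended to other systems in \cite{LLM2,Butler},
and symmetries give further obstructions \cite{FMF}. For a chain with
moderate masses, the experiments in \cite{LLM} show an error of order
$T^{-0.483}$, but ergodicity has been questioned even there \cite{PB}.
Finding ergodic deterministic samplers and determining their mixing rates
have been posed as problems in \cite{Snook16,Snook24,NBW}. Much more is
known for stochastic dynamics. The overdamped Langevin diffusion converges
in $L^2$ like $e^{-mt}$, where $m$ is the spectral gap in the Poincar\'e
inequality. Dimension-free rates are also known for the kinetic Langevin
equation \cite{CLW}, and it can suffice to put noise on the thermostat
variable alone \cite{LNT}.

It is natural to replace the noise by a chaotic signal. Keeping the target
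measure invariant is not difficult \cite{ME,Neal}. The difficulty is
ergodicity, because a smooth finite-dimensional source has only finitely
many random parameters. In particular, its output is not completely
uniformly distributed, as the consistency theorems of \cite{CDO} require.
Homogenization \cite{KM} applies on bounded time intervals in a limit of
infinitely fast forcing; see \cite{CLO} for a hydrodynamic limit with fast
forcing. At a fixed speed, \cite{GMT} gives decay of correlations up to a
small error. Exact decay has been obtained, for certain systems on compact
spaces of fixed dimension, by the methods of Dolgopyat \cite{Dolgopyat} and
Tsujii \cite{Tsujii}; see \cite{CL,CF}.

In Section~\ref{sec:thermo}, we define a smooth, reversible thermostat in
which the chain is replaced by two cat maps for each degree of freedom.
Section~\ref{sec:est} contains estimates that are uniform in $n$. In
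Section~\ref{sec:main}, we prove the main result, Theorem~\ref{main}: the
thermostat is ergodic, and in equilibrium
\begin{equation}\label{intro}
\big|\operatorname{Cov}\big(A(q(0),p(0)),\,B(q(t),p(t))\big)\big|
\le Ce^{-cmt}\,\|A\|_{L^2(\mu)}\|B\|_{L^2(\mu)},
\end{equation}
with $C$ and $c$ independent of $n$ and $m$. We know of no earlier estimate
of this kind for a smooth deterministic thermostat. The last section deduces
the rate $T^{-1/2}$ in \eqref{ergo} and describes the limits of the result.

Our method is to average the density along a stable direction of one cat
map after each pulse of the forcing. This leaves the left side of
\eqref{intro} unchanged but dissipates the $L^2$ norm. We bound the
dissipation from below by differentiating along the unstable directions of
the other cat map. Averaging along stable leaves and transversality are
ideas from \cite{Dolgopyat,Liverani,Tsujii}, and the unequal strengths of the
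two maps provide a bunching condition in the sense of \cite{HPS}. To remove
the dependence on $n$, we replace oscillatory integrals by estimates for the
gradient in $H^{-1}$, as is done for kinetic diffusions in \cite{AAMN,CLW}.

\section{The Forced Thermostat}\label{sec:thermo}

Let $q$ range over $\R^n$ or over a periodic box, and let $V$ be smooth with
$\int e^{-V}dq<\infty$. Write $F_i=\partial_{q_i}V$ and
$V_{ij}=\partial_{q_i}\partial_{q_j}V$. For a smooth function $g$, define
pointwise
\[
[g]_r=\sum_{k=0}^r\ \sum_{\alpha_1,\dots,\alpha_k}
|\partial_{\alpha_1}\cdots\partial_{\alpha_k}g|,
\]
so that $[gh]_r\le2^r[g]_r[h]_r$. We assume throughout that there are a
constant symmetric matrix $M$ and a number $K\ge1$ with
\begin{equation}\label{hyp}
[V_{ij}]_2\le M_{ij}\quad\text{everywhere},\qquad
\sum_jM_{ij}\le K\quad\text{for all }i.
\end{equation}
Every potential with bounded derivatives of orders two, three and four
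satisfies \eqref{hyp} for some $K$. For lattice systems with such bounds and
a finite interaction range, $K$ does not depend on $n$. We say that the
Poincar\'e inequality holds with constant $m\in(0,1]$ if
\begin{equation}\label{poinc}
m\operatorname{Var}_\mu(A)\le\int|\nabla A|^2\,d\mu
\qquad\text{for all }A=A(q)\in C_c^\infty.
\end{equation}

The coupling to the thermostat involves weights $a_i(q,p)\ge1$. We take
\begin{equation}\label{weights}
a_i=\sum_jR_{ij}h_j,\qquad h_j=(1+p_j^2+F_j^2)^{1/2},\qquad
R=\sum_{k\ge0}\Big(\frac M{2K}\Big)^k.
\end{equation}
If the forces are bounded, $|F_i|\le K$, as can always be arranged in a
periodic box, we may instead take
\begin{equation}\label{local}
a_i=(1+p_i^2)^{1/2},\qquad R=I.
\end{equation}
The thermostat then does not involve $V$ at all. Everything below holds for
either choice. Set
\[
\sigma_i=1/a_i,\qquad b_i=p_i\sigma_i-\partial_{p_i}\sigma_i.
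\]

The forcing has one parameter, an integer $N\ge3$. Put
\[
\tau=N^{-2},\qquad\eps=N^{-4},\qquad\T=\R/2\pi\Z.
\]
With thermostat variables $\xi_1,\dots,\xi_n\in\T$, the dynamics is
\begin{equation}\label{dyn}
\begin{split}
\dot q_i&=p_i,\\
\dot p_i&=-F_i+\sigma_i\cos\xi_i,\\
\dot\xi_i&=b_i\sin\xi_i+\frac\pi{2\tau}+\eta_i(t,\omega).
\end{split}
\end{equation}
The forcing is a train of disjoint pulses,
\begin{equation}\label{eta}
\eta_i(t,\omega)=\sum_{k\in\Z}\chi\Big(\frac{t-k\tau}\eps\Big)
\sin(x_{i,k}+y_{i,k}).
\end{equation}
Here $\chi\ge0$ is a fixed smooth even function with support in $(-1,1)$ and
integral one. The phases $x_{i,k},y_{i,k}\in\T$ solve
\begin{equation}\label{cat}
x_{i,k+1}+x_{i,k-1}=N^8x_{i,k},\qquad
y_{i,k+1}+y_{i,k-1}=N^4y_{i,k},
\end{equation}
with initial data
$\omega=(x_{i,0},x_{i,1},y_{i,0},y_{i,1})_i\in\Omega=\T^{4n}$.

Without its last two terms, the equation for $\xi_i$ is of a familiar kind.
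Indeed, $\zeta_i=\log\tan(\xi_i/2)$ then gives
$\dot p_i=-F_i-\sigma_i\tanh\zeta_i$ and $\dot\zeta_i=b_i$, a thermostat of
the family in \cite{KBB}. The choice $\sigma_i=p_i$ would give
$\dot\zeta_i=p_i^2-1$, a logistic form \cite{TBS} of the Nos\'e-Hoover
equations.

The system \eqref{dyn} is an autonomous smooth ODE in dimension $7n+1$. To
see this, note that the shift $\cS$ of the sequences \eqref{cat} is a
hyperbolic automorphism of $\Omega$, and that
$\eta(t+\tau,\omega)=\eta(t,\cS\omega)$. Thus $\eta$ is a smooth function on
the compact manifold obtained from $\R\times\Omega$ by identifying
$(t+\tau,\omega)$ with $(t,\cS\omega)$, and we add the equations $\dot t=1$,
$\dot\omega=0$. Since $\nabla V$ is Lipschitz and $\sigma_i,b_i$ are bounded
(Lemma~\ref{lem:weights}), solutions exist for all time. We denote the flow
by $\varphi_t$.

Write $z=(q,p,\xi)$, and let $Z_t$ be the vector field \eqref{dyn} in the
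variables $z$. Its Hamiltonian part is
$L=\sum_i(p_i\partial_{q_i}-F_i\partial_{p_i})$. The identity
\[
\partial_{p_i}\big(e^{-H}\sigma_i\cos\xi_i\big)
+\partial_{\xi_i}\big(e^{-H}b_i\sin\xi_i\big)=0
\]
shows that $\operatorname{div}(e^{-H}Z_t)=0$ for all $t$ and $\omega$. Hence
$\varphi_t$ preserves the probability measure
\[
d\nu=d\mu\,d\xi\,d\omega\,\frac{dt}\tau,\qquad0\le t<\tau,
\]
where $d\xi$ and $d\omega$ are normalized Lebesgue measures. Since
$\sigma_i$ is even and $b_i$ is odd in $p$, the flow is reversed by the
involution
\[
(q,p,\xi,t,x_{i,k},y_{i,k})\mapsto(q,-p,-\xi,-t,x_{i,-k},y_{i,-k}).
\]
By Birkhoff's theorem, ergodicity of $\varphi_t$ with respect to $d\nu$
implies \eqref{ergo} for every $A\in L^1(\mu)$ and Lebesgue almost every
initial condition.

\section{Estimates Uniform in the Dimension}\label{sec:est}

Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are positive
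and depend only on $K$ and $\chi$. In particular, they do not depend on $n$
or $N$. We assume that $N$ is large in terms of these constants.

We work with functions of $(z,\omega)$. The norm $\|\cdot\|$ and the inner
product $\langle\cdot,\cdot\rangle$ are those of
$L^2(d\mu\,d\xi\,d\omega)$, and $\cD$ is the space of smooth compactly
supported functions. A function is \emph{centered} if its mean in $z$
vanishes for every $\omega$. In $[g]_r$, only derivatives in $z$ are taken.

Let $e=(e_\alpha)=(e^q,e^p,e^\xi)$ be the family of $3n$ vector fields
\[
e^q_j=\partial_{q_j},\qquad e^p_j=\partial_{p_j},\qquad
e^\xi_j=a_j\partial_{\xi_j},
\]
and write $\nabla=(e^q,e^p)$. We define
\[
\|G\|_1^2=\|G\|^2+\|eG\|^2,\qquad
\|w\|_{-1}=\sup\{|\langle w,G\rangle|:G\in\cD,\ \|G\|_1\le1\}.
\]
For vector or matrix valued functions, squared norms are summed over all
components. These norms contain no derivatives in $\omega$.

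\begin{lemma}\label{lem:weights}
Let $\partial$ be $\partial_{q_j}$ or $\partial_{p_j}$. Then
\begin{gather}
[\partial a_i]_2+[\partial\sigma_i]_2+[\partial b_i]_2\le CR_{ij},
\qquad[\sigma_i]_2+[b_i]_2+[L\log a_i]_2\le C,\label{coef}\\
\|a_iG\|\le C\|G\|_1\qquad(G\in\cD).\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
Consider \eqref{weights}. The matrix $R$ is symmetric with row sums at most
$2$, and $R\ge I$ and $RM\le2KR$ entrywise. All derivatives of positive order
of the function $(1+p^2+F^2)^{1/2}$ of two variables are bounded. The chain
rule and \eqref{hyp} therefore give
\[
[\partial h_l]_2+[\partial\partial_{p_l}h_l]_2\le C(\delta_{lj}+M_{lj}),
\qquad\text{so}\qquad
[\partial a_i]_2+[\partial\partial_{p_i}a_i]_2\le CR_{ij}.
\]
Next, $Lh_l=(F_l/h_l)\big(\sum_jV_{lj}p_j-p_l\big)$. Thus
$[Lh_l]_2\le C(h_l+\sum_jM_{lj}h_j)$, and $[La_i]_2\le Ca_i$. For the choice
\eqref{local}, the same bounds on $a_i$ are immediate, with
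$La_i=-F_ip_i/a_i$. Since $a_i\ge\max(1,|p_i|)$, we have
$[\sigma_i]_2\le C\sigma_i$ and $[p_i\sigma_i]_2\le C$. Now \eqref{coef}
follows from the product rule and
$b_i=p_i\sigma_i+\sigma_i^2\partial_{p_i}a_i$.

For real $G$, integration by parts gives
$\|G\partial H\|^2=\langle G\partial^2H,G\rangle
+2\langle G\partial H,\partial G\rangle$. Hence
$\|G\partial H\|^2\le2K\|G\|^2+4\|\partial G\|^2$. This bounds $\|h_jG\|$ by
$C\|G\|_1$, and \eqref{hardy} follows.
\end{proof}

In particular, $|\nabla\log a_i|\le C$. We will often expand in Fourier series
in $(\xi,\omega)$. The modes are orthogonal for both $\|\cdot\|$ and
$\|\cdot\|_1$. On a mode with frequency $\ell\in\Z^n$ in $\xi$, the operator
$e^\xi$ is multiplication by $\mathrm i\bl$, where $\bl=(a_j\ell_j)_j$. Note
that $|\nabla\bl_j|\le C|\bl_j|$.

The next lemma is a form of the Lions--Ne\v cas inequality. Its last part is
a weak Poincar\'e inequality in the sense of \cite{RW}.

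\begin{lemma}\label{lem:necas}
Let $f\in\cD$.
\begin{enumerate}
\item[(a)] We have $\|ef\|_{-1}\le C\|f\|$.
\item[(b)] If \eqref{poinc} holds and $f$ is centered, then
$m\|f\|^2\le C\|ef\|_{-1}^2$.
\item[(c)] For each $\theta>0$ there is $C_\theta$, depending on $V$, such that
$\|f\|\le C_\theta\|ef\|_{-1}+\theta\|f\|_\infty$ for all centered $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator norm of $\nabla^2H$ is at most $K$. For real $G$ with $2n$
components, two integrations by parts give
\begin{equation}\label{bochner}
\|\nabla^*G\|^2=\sum_{\alpha,\beta}
\langle\partial_\alpha G_\beta,\partial_\beta G_\alpha\rangle
+\langle\nabla^2H\,G,G\rangle,
\end{equation}
which is at most $K\|G\|_1^2$. Also
$\|\sum_je^\xi_jG_j\|\le\|e^\xi G\|$ for $G$ with $n$ components, because
$|\bl\cdot G|\le|\bl||G|$ on each mode. This proves (a).

Let $\cN=e^*e$. On each mode $\cN=\nabla^*\nabla+|\bl|^2$, a weighted
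Laplacian on a complete manifold plus a smooth nonnegative potential. It is
therefore essentially self-adjoint on $\cD$. On each mode, \eqref{bochner}
and $\big|\nabla|\bl|^2\big|\le C|\bl|^2$ give
\begin{align*}
\|\cN g\|^2
&=\|\nabla^*\nabla g\|^2+\big\||\bl|^2g\big\|^2+2\big\||\bl|\nabla g\big\|^2
+2\operatorname{Re}\langle\nabla g,g\nabla|\bl|^2\rangle\\
&\ge\|\nabla^2g\|^2+\big\||\bl|^2g\big\|^2+\big\||\bl|\nabla g\big\|^2
-C\|eg\|^2.
\end{align*}
Hence $\|eg\|_1^2\le C(\|\cN g\|^2+\|eg\|^2)$ on $\cD$, and by closure on the
domain of $\cN$. Take $g=(1+\cN)^{-1}f$. Then
\[
\|\cN g\|^2+\|eg\|^2=\langle ef,eg\rangle\le\|ef\|_{-1}\|eg\|_1,
\]
and so
\begin{equation}\label{Kfun}
\|f-g\|+\|eg\|\le C\|ef\|_{-1}.
\end{equation}
If $f$ is centered, so is $g$. The Gaussian measure and the circle have
spectral gap one, and $a_j\ge1$. Thus \eqref{poinc} tensorizes to give
$m\|g\|^2\le\|eg\|^2$, which proves (b).

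For (c), the maximum principle gives $\|g\|_\infty\le\|f\|_\infty$. Let $E$ be
the set $|q|,|p|\le r$, with no restriction on $q$ in the periodic case. For
each $\omega$, compare $g$ with its mean over $E\times\T^n$, and use the
Poincar\'e inequality on that compact set. This gives
$\|g\|^2\le C_{r,V}\|eg\|^2+4\mu(E^c)\|f\|_\infty^2$. Take $r$ large and apply
\eqref{Kfun}.
\end{proof}

For a matrix $X$ of smooth functions, let $\|X\|_{\rm rc}$ be the supremum
over $(z,\omega)$ of its largest absolute row or column sum. This bounds the
operator norm of $X$ at every point. Let $\|X\|_*$ be the larger of
$\|X\|_{\rm rc}$ and the norm of $w\mapsto Xw$ with respect to
$\|\cdot\|_{-1}$. Both norms are submultiplicative. An expression such as
$\sin\xi$, when it multiplies a vector, denotes the diagonal matrix with
entries $\sin\xi_j$.

\begin{lemma}\label{lem:mult}
Suppose that
\[
|X_{\alpha\beta}|\le Y_{\alpha\beta},\qquad
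\sum_{\alpha'}|e_{\alpha'}X_{\alpha\beta}|
\le Y_{\alpha\beta}+\sum_lY_{\alpha\beta l}\,a_l,
\]
where the functions $Y_{\alpha\beta}$ have row and column sums at most $1$ at
every point, and the constants $Y_{\alpha\beta l}\ge0$ satisfy
$\sum_{\beta,l}Y_{\alpha\beta l}\le1$ and
$\sum_{\alpha,l}Y_{\alpha\beta l}\le1$. Then $\|X\|_*\le C$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under transposition, so by duality it suffices
to prove $\|XG\|_1\le C\|G\|_1$. The row and column sums control $XG$,
$X\,eG$, and the part of $(eX)G$ that is bounded by $Y_{\alpha\beta}$. By
Cauchy--Schwarz and \eqref{hardy}, the squared norm of the remaining part is
at most
\[
\sum_\alpha\Big\|\sum_{\beta,l}Y_{\alpha\beta l}\,a_l|G_\beta|\Big\|^2
\le\sum_{\alpha,\beta,l}Y_{\alpha\beta l}\|a_lG_\beta\|^2
\le C\|G\|_1^2.\qedhere
\]
\end{proof}

We now turn to the dynamics. Define a matrix $\Gamma$ by
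$[e_\alpha,Z_t]=\sum_\beta\Gamma_{\alpha\beta}e_\beta$. Direct calculation
gives
\begin{equation}\label{comm}
\begin{split}
[e^q_j,Z_t]&=\sum_i\big(-V_{ij}+\partial_{q_j}\sigma_i\cos\xi_i\big)e^p_i
+\sum_i\sigma_i\,\partial_{q_j}b_i\sin\xi_i\,e^\xi_i,\\
[e^p_j,Z_t]&=e^q_j+\sum_i\partial_{p_j}\sigma_i\cos\xi_i\,e^p_i
+\sum_i\sigma_i\,\partial_{p_j}b_i\sin\xi_i\,e^\xi_i,\\
[e^\xi_j,Z_t]&=-\sin\xi_j\,e^p_j+(b_j\cos\xi_j-\rho_j)\,e^\xi_j,
\end{split}
\end{equation}
where
\[
\rho_j=Z_t\log a_j=L\log a_j+\sum_i\sigma_i\sigma_j\,\partial_{p_i}a_j\cos\xi_i.
\]
Neither $\eta$ nor $\tau$ appears in $\Gamma$. By \eqref{coef}, there are
constants $Y_{\alpha\beta l}$ such that
\begin{equation}\label{Gamma}
\big\|([\Gamma_{\alpha\beta}]_2)\big\|_{\rm rc}\le C,\qquad
[\partial_{\xi_l}\Gamma_{\alpha\beta}]_1\le Y_{\alpha\beta l},\qquad
\sum_{\beta,l}Y_{\alpha\beta l},\ \sum_{\alpha,l}Y_{\alpha\beta l}\le C.
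\end{equation}
The same holds for the diagonal matrix $\rho$. Lemma~\ref{lem:mult} gives
$\|\Gamma\|_*+\|\rho\|_*\le C$.

Let $U(t,r)f$ be the solution at time $t$ of $(\partial_t+Z_t)f=0$ with value
$f$ at time $r$. The operator $U(t,r)$ is composition with a measure
preserving diffeomorphism that fixes $\omega$. It is unitary and preserves
$\cD$. The gradient $w=eU(t,r)f$ solves
\begin{equation}\label{weq}
(\partial_t+Z_t)w=-\Gamma w.
\end{equation}
An $L^2$ estimate for \eqref{weq}, followed by duality, gives the first of
the bounds
\begin{equation}\label{prop}
\begin{gathered}
\|U(t,r)G\|_{\pm1}\le e^{C|t-r|}\|G\|_{\pm1},\qquad
\|U(t,r)X\|_*\le e^{C|t-r|}\|X\|_*,\\
\|eU(t,r)f\|_{-1}\le e^{C|t-r|}\|ef\|_{-1}.
\end{gathered}
\end{equation}
The second holds because $(UX)w=U(XU^{-1}w)$. The third follows from
\eqref{weq}, Duhamel's formula and Gronwall's inequality.

The commutators \eqref{comm} lead from $\xi$ to $p$ and from $p$ to $q$. As a
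result, the whole gradient can be recovered from a few samples of its
$\xi$ component.

\begin{lemma}\label{lem:obs}
For $f\in\cD$ and $r\in\R$,
\[
\|ef\|_{-1}\le CN^3\max_{0\le j\le N+2}\|e^\xi U(r+j\tau,r)f\|_{-1}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\|ef\|_{-1}$, and let $\kappa'$ be the maximum on the right. A bar
denotes the pullback by $U(r,t)$ of a function given at time $t$, and errors
are measured in $\|\cdot\|_{-1}$. For $r\le t\le r+1$, equations \eqref{comm},
\eqref{weq} and \eqref{prop} give $\bar w=O(\kappa)$,
$d\bar w/dt=O(\kappa)$, and
\begin{align}
\frac{d\bar w^\xi}{dt}&=\sin\bar\xi\;\bar w^p+O(\|\bar w^\xi\|_{-1}),
\label{o1}\\
\frac{d\bar w^p}{dt}&=-\bar w^q+O(\|\bar w^p\|_{-1}+\|\bar w^\xi\|_{-1}).
\label{o2}
\end{align}

Let $t'$ be $r$ or $r+N\tau$. By \eqref{dyn},
\[
\frac d{ds}\sin\Big(\bar\xi(s)+\frac{\pi(t-s)}{2\tau}\Big)
=\cos\Big(\bar\xi(s)+\frac{\pi(t-s)}{2\tau}\Big)
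\big(\bar b\sin\bar\xi+\eta\big)(s).
\]
The right side is bounded in $\|\cdot\|_*$ by Lemma~\ref{lem:mult} and
\eqref{prop}. Thus, for $t'\le t\le t'+2\tau$,
\[
\Big\|\sin\bar\xi(t)-\sin\Big(\bar\xi(t')+\frac{\pi(t-t')}{2\tau}\Big)\Big\|_*
\le C\tau.
\]
On this interval we also have $\bar w^p(t)=\bar w^p(t')+O(\tau\kappa)$ and
$\bar w^\xi(t)=O(\kappa'+\tau\kappa)$. Integrating \eqref{o1} over
$[t',t'+\tau]$ and over $[t'+\tau,t'+2\tau]$, we obtain, for both signs,
\[
\frac{2\tau}\pi\big(\cos\bar\xi(t')\pm\sin\bar\xi(t')\big)\bar w^p(t')
=O(\kappa'+\tau^2\kappa).
\]
Multiply by $\cos\bar\xi(t')\pm\sin\bar\xi(t')$ and add. Since
$\tau=N^{-2}$, the result is
\[
\bar w^p(t')=O(N^2\kappa'+N^{-2}\kappa).
\]

The interval $[r,r+N\tau]$ has length $N^{-1}$. On it, $\bar w^p$ and
$\bar w^\xi$ are $O(N^2\kappa'+N^{-1}\kappa)$, and
$\bar w^q=w^q(r)+O(N^{-1}\kappa)$. Integrating \eqref{o2} over this interval
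gives $N^{-1}w^q(r)=O(N^2\kappa'+N^{-2}\kappa)$. Altogether,
$\kappa\le C(N^3\kappa'+N^{-1}\kappa)$, and the last term is absorbed for
large $N$.
\end{proof}

\section{Ergodicity and Decay of Correlations}\label{sec:main}

We now use the cat maps. Define $\lambda,\Lambda>1$ by
$\lambda+\lambda^{-1}=N^4$ and $\Lambda+\Lambda^{-1}=N^8$. Then
\begin{equation}\label{rates}
1/\lambda\le2\eps,\qquad\lambda/\Lambda\le2\eps.
\end{equation}
The sequences $\lambda^l$ and $\Lambda^{-l}$ solve the recurrences for $y$ and
$x$, respectively. So for each $k$ there are constant vector fields
$D^k_1,\dots,D^k_n$ and $S^k$ on $\Omega$ such that, for all $i$ and $l$,
\[
D^k_jy_{i,l}=\delta_{ij}\lambda^{l-k},\quad D^k_jx_{i,l}=0,\qquad
S^kx_{i,l}=\Lambda^{k-l},\quad S^ky_{i,l}=0.
\]
Set $d^k_j=a_jD^k_j$. Then $d^k=\lambda^{-1}d^{k-1}$ and
\begin{equation}\label{commd}
[d^k_j,Z_t]=(D^k_j\eta_j)\,e^\xi_j-\rho_j\,d^k_j.
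\end{equation}
Let $t_k=k\tau+\eps$ be the end of the $k$th pulse. The function
$D^k_j\eta_j$ does not depend on $z$, and is bounded by $C$ for $t\le t_k$.
For these times, the commutator matrix of the extended family
$\hat e^k=(e,d^k)$ with $Z_t$ therefore also satisfies \eqref{Gamma}.

Fix a final time $T$. No constant will depend on it. For $t_k\le T$, define
\begin{gather*}
(\Theta^k_sf)(z,\omega)=f(z,\omega+sS^k),\qquad
\tT^k_s=U(t_k,T)\,\Theta^k_s\,U(T,t_k),\\
\overline\Theta{}^k=\frac1{2\pi}\int_{-\pi}^\pi\Theta^k_s\,ds,\qquad
P_k=\frac1{2\pi}\int_{-\pi}^\pi\tT^k_s\,ds.
\end{gather*}
The unitary group $\tT^k_s$ shifts all phases of the $k$th pulse by $s$, and
adjusts $z$ so that its value at time $T$ is unchanged. The average $P_k$
preserves $\cD$ and centered functions, does not increase the $L^2$ or
$L^\infty$ norm, and satisfies
\begin{equation}\label{inter}
U(T,t_k)P_k=\overline\Theta{}^kU(T,t_k).
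\end{equation}
The later pulses are shifted very little, so the adjustment of $z$ is small.
The precise statement is the following lemma, whose proof we postpone to the
end of the section.

\begin{lemma}\label{lem:hol}
For $g\in\cD$ and $|s|\le\pi$,
\[
\|\tT^k_sg\|_{-1}\le C\|g\|_{-1},\qquad
\|\hat e^k\tT^k_sg-\tT^k_s\hat e^kg\|_{-1}\le C\eps^2\|\hat e^kg\|_{-1}.
\]
\end{lemma}

The central estimate says that $P_k$ dissipates the $L^2$ norm unless the
derivative in $\xi$ is small.

\begin{lemma}\label{lem:step}
Let $f\in\cD$, $g=U(t_k,t_{k-1})f$ and $f^+=P_kg$. Put
\[
\kappa=\|ef\|_{-1},\qquad\gamma=\|d^{k-1}f\|_{-1},\qquad
\delta=\big(\|f\|^2-\|f^+\|^2\big)^{1/2}.
\]
Then
\begin{align}
\|f^+-g\|&\le2\delta,\label{s1}\\
\|d^kf^+\|_{-1}&\le C\eps(\gamma+\kappa),\label{s2}\\
\|e^\xi f^+\|_{-1}&\le C(\delta/\eps+\gamma+\eps\kappa).\label{s3}
\end{align}
\end{lemma}

\begin{proof}
We drop the superscript $k$. By the spectral theorem, $P_k$ is the function
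$\sin(\pi x)/(\pi x)$ of a self-adjoint operator, so its spectrum lies in
$[-1/3,1]$. On this interval $(1-x)^2\le2(1-x^2)$, which gives \eqref{s1}.
We also have
\begin{equation}\label{var}
\frac1{2\pi}\int_{-\pi}^\pi\|f^+-\tT_sg\|^2\,ds=\|g\|^2-\|f^+\|^2=\delta^2.
\end{equation}

Let $\phi_j=x_{j,k}+y_{j,k}$. On $[t_{k-1},t_k]$, put $w=eU(t,t_{k-1})f$ and
$u=dU(t,t_{k-1})f$. Errors are measured in $\|\cdot\|_{-1}$. We have
$w=O(\kappa)$ and, by \eqref{commd} and \eqref{rates},
\[
(\partial_t+Z_t)u=\rho u-\chi\Big(\frac{t-k\tau}\eps\Big)\cos\phi\;w^\xi,
\qquad u(t_{k-1})=O(\eps\gamma).
\]
Thus $u=O(\eps\gamma)$ before the pulse, and $u=O(\eps\gamma+\eps\kappa)$ during
the pulse, which lasts $2\eps$. In particular
$dg=O(\eps\gamma+\eps\kappa)$, and Lemma~\ref{lem:hol} gives \eqref{s2}.
During the pulse, \eqref{weq} gives $U(t_k,t)w^\xi(t)=e^\xi g+O(\eps\kappa)$.
Inserting these bounds in Duhamel's formula, we find
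\[
dg+\eps\cos\phi\;e^\xi g=O(\eps\gamma+\eps^2\kappa).
\]
Apply $\tT_s$, which replaces $\phi_j$ by $\phi_j+s$, and use
Lemma~\ref{lem:hol}. With $Q_s=d+\eps\cos(\phi+s)\,e^\xi$, we obtain
\begin{equation}\label{Q}
Q_s\tT_sg=O(\eps\gamma+\eps^2\kappa).
\end{equation}
So each $\tT_sg$ is nearly annihilated by its own family of vector fields.
These families are transversal, in the sense that
\begin{equation}\label{trans}
\frac1{2\pi}\int_{-\pi}^\pi\cos(\phi+s)\,Q_s\,ds=\frac\eps2\,e^\xi.
\end{equation}

Apply \eqref{trans} to $f^+=\tT_sg+(f^+-\tT_sg)$ and pair with a test function
$G'$ having $n$ components. The first term is controlled by \eqref{Q}. For the
second, we integrate by parts and use \eqref{var}. On a Fourier mode, $d$ is
multiplication by $\mathrm i\bl'$, where $\bl'=(a_j\ell'_j)_j$ with real
constants $\ell_j'$. Hence $\|\sum_jd_jG_j\|\le\|dG\|$ for all $G$, as for
$e^\xi$. Since $d_i\phi_j=\delta_{ij}a_j$, we get
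\[
\big\|Q_s^*\big(\cos(\phi+s)G'\big)\big\|
\le\|dG'\|+\Big(\sum_j\|a_jG'_j\|^2\Big)^{1/2}+\eps\|e^\xi G'\|.
\]
By \eqref{hardy}, we conclude that
\begin{equation}\label{weak}
|\langle e^\xi f^+,G'\rangle|
\le C(\delta/\eps+\gamma+\eps\kappa)\big(\|G'\|_1+\|dG'\|\big).
\end{equation}

It remains to remove the term $\|dG'\|$. Let $G\in\cD$ have $n$ components
and $\|G\|_1\le1$. By density, we may assume that $G$ has finitely many Fourier
modes. On each mode, set
\[
G'=\frac{|\bl|^2}{|\bl|^2+|\bl'|^2}\,G,\qquad
G''=\frac{\bl\cdot G}{|\bl|^2+|\bl'|^2}\,\bl',
\]
with $G'=G''=0$ if $\ell=\ell'=0$. Then
$\bl\cdot G=\bl\cdot G'+\bl'\cdot G''$, so
\[
\langle e^\xi f^+,G\rangle
=\langle e^\xi f^+,G'\rangle+\langle df^+,G''\rangle.
\]
The scalar factor defining $G'$ is at most one, and the matrix defining $G''$
has Hilbert--Schmidt norm at most one. The scalar factor and each matrix entry
satisfy $|\nabla X|\le C|X|$, because $|\nabla\log a_j|\le C$. Thus
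$\|G'\|_1+\|G''\|_1\le C$. Moreover, $|\bl'||G'|\le|\bl||G|$ gives
$\|dG'\|\le1$. Now \eqref{s3} follows from \eqref{weak} and \eqref{s2}.
\end{proof}

Combining Lemmas~\ref{lem:obs} and~\ref{lem:step} yields the main result.

\begin{theorem}\label{main}
For each $K\ge1$ there is $N_0$, and for each $N\ge N_0$ there are $C,c>0$,
with the following properties. Let $n\ge1$ be arbitrary, and let $V$ be any
smooth potential that satisfies \eqref{hyp} and $\int e^{-V}dq<\infty$.
\begin{enumerate}
\item[(a)] The flow $\varphi_t$ of the thermostat \eqref{dyn} is ergodic with
respect to $d\nu$, and its return map to the section $t=0$ is mixing.
\item[(b)] If the Poincar\'e inequality \eqref{poinc} holds, then for all
$A,B\in L^2(\mu)$ and $t\ge0$,
\[
\Big|\int A\cdot(B\circ\varphi_t)\,d\nu-\langle A\rangle\langle B\rangle\Big|
\le Ce^{-cmt}\sqrt{\operatorname{Var}_\mu(A)\operatorname{Var}_\mu(B)}.
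\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in\cD$ be centered and let $0\le r<\tau$. As long as $t_k\le T$, define
\[
f_1=U(t_1,r)f,\qquad f_k=P_kU(t_k,t_{k-1})f_{k-1}.
\]
These functions are centered, and \eqref{inter} gives
\begin{equation}\label{exact}
U(T,t_k)f_k=\overline\Theta{}^k\cdots\overline\Theta{}^2\,U(T,r)f.
\end{equation}
Put $\kappa_k=\|ef_k\|_{-1}$, $\gamma_k=\|d^kf_k\|_{-1}$ and
$\delta_k=(\|f_{k-1}\|^2-\|f_k\|^2)^{1/2}$. By \eqref{commd}, \eqref{prop} and
Lemma~\ref{lem:necas}(a),
\begin{equation}\label{init}
\gamma_1\le C\big(\|f\|+\|d^1f\|_{-1}\big).
\end{equation}

Consider a block of steps from $k$ to $k'=k+N+3$, with $t_{k'}\le T$, and let
$\Delta=\delta_{k+1}+\dots+\delta_{k'}$. For $k\le j\le k'$, \eqref{s1} gives
\begin{equation}\label{free}
\|f_j-U(t_j,t_k)f_k\|\le2\Delta.
\end{equation}
Since $t_{k'}-t_k\le1$, it follows from \eqref{prop} and
Lemma~\ref{lem:necas}(a) that $\kappa_j\le C(\kappa_k+\Delta)$. Iterating
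\eqref{s2}, in which $C\eps\le1/2$, we get
\begin{equation}\label{gam}
\gamma_j\le C\eps(\gamma_k+\kappa_k+\Delta),\qquad k<j\le k'.
\end{equation}
Then \eqref{s3} and \eqref{free} imply
\[
\|e^\xi U(t_j,t_k)f_k\|_{-1}\le C(\Delta/\eps+\gamma_k+\eps\kappa_k),
\qquad k<j\le k'.
\]
Apply Lemma~\ref{lem:obs} to $U(t_{k+1},t_k)f_k$, starting at time $t_{k+1}$.
Together with \eqref{prop}, it gives
$\kappa_k\le CN^3(\Delta/\eps+\gamma_k+\eps\kappa_k)$. Because
$N^3\eps=N^{-1}$, the last term is absorbed for large $N$. Substituting the
result in \eqref{gam}, we obtain
\[
\kappa_k\le C(N^7\Delta+N^3\gamma_k),\qquad
\gamma_{k'}\le\tfrac12\gamma_k+CN^3\Delta.
\]
This determines $N_0$.

From here on, constants in this proof may also depend on $N$. Let
$J=\|f_k\|^2-\|f_{k'}\|^2$. Since $\Delta^2\le(N+3)J$, there is $C_1\ge1$ with
\[
\kappa_k^2\le C_1(J+\gamma_k^2),\qquad
\gamma_{k'}^2\le\tfrac12\gamma_k^2+C_1J.
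\]
The quantity $\cE_k=2C_1\|f_k\|^2+\gamma_k^2$ therefore satisfies
\begin{equation}\label{lyap}
\cE_k-\cE_{k'}\ge C_1J+\tfrac12\gamma_k^2\ge c\,(\kappa_k^2+\gamma_k^2).
\end{equation}

We prove (b) first. By density, we may take $A$ real, smooth and compactly
supported with $\langle A\rangle=0$, and $B$ real with $\langle B\rangle=0$. We may
also assume $t\ge1$. Take $f=A$ and $T=r+t$. Then $d^1f=0$, so
$\cE_1\le C\|A\|^2$ by \eqref{init}. Lemma~\ref{lem:necas}(b) and \eqref{lyap}
give $\cE_{k'}\le(1-cm)\cE_k$. Since $\|f_k\|$ is nonincreasing, the last index
$k$ with $t_k\le T$ satisfies $\|f_k\|\le Ce^{-cmt}\|A\|$. The operators
$\overline\Theta{}^j$ are self-adjoint, and they fix $B$ because $B$ does not
depend on $\omega$. Hence \eqref{exact} gives
\[
|\langle U(r+t,r)A,B\rangle|=|\langle U(T,t_k)f_k,B\rangle|
\le Ce^{-cmt}\|A\|\|B\|.
\]
The integral in (b) is the average of $\langle U(r+t,r)A,B\rangle$ over
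$r\in[0,\tau)$. This proves (b).

For (a), it suffices to prove that the return map is mixing, since the flow is
its suspension with constant return time. It is enough to consider pairs of
functions $f=A(z)\psi(\omega)$ and $B(z)\psi'(\omega)$. Here $\psi,\psi'$ are
characters, $B$ is bounded, and $A$ is either $1$ or a smooth compactly
supported function with mean zero. Their correlation after $l$ returns is
\[
I_l=\big\langle U(l\tau,0)f,\ B\cdot(\psi'\circ\cS^l)\big\rangle.
\]
If $A=1$, then $I_l$ has the required limit because $\cS$ is mixing.
Otherwise, take $r=0$, $T=l\tau$ and $k=\lfloor l/2\rfloor$. In the rest of the
proof, implied constants may depend on everything except $l$. The function
$\psi'\circ\cS^l$ is a fixed character of the phases with indices $l$ and
$l+1$. So $\overline\Theta{}^j$ changes $B\cdot(\psi'\circ\cS^l)$ by
$O(\Lambda^{j-l})$, and \eqref{exact} gives
\[
|I_l|\le\|f_k\|\|B\|+O(\Lambda^{-l/2}).
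\]
By \eqref{init}, $\cE_1$ is bounded independently of $l$. Summing \eqref{lyap}
over blocks, we find $j\le k$ with $\kappa_j^2=O(1/l)$. By
Lemma~\ref{lem:necas}(c),
\[
\|f_k\|\le\|f_j\|\le C_\theta\kappa_j+\theta\|f\|_\infty.
\]
Letting $l\to\infty$ and then $\theta\to0$ shows that $I_l\to0$.
\end{proof}

We still owe the proof of Lemma~\ref{lem:hol}. This is where we use that one
cat map is much stronger than the other. Constants are again independent
of $N$.

\begin{proof}[Proof of Lemma~\ref{lem:hol}]
The generator of $\tT^k_s$ is the vector field
$\widetilde S=U(t_k,T)S^kU(T,t_k)$. Let
\[
W_r=[S^k,Z_r]=\sum_i(S^k\eta_i)(r,\omega)\,\partial_{\xi_i},\qquad
v_r(t)=U(t,r)W_rU(r,t).
\]
Differentiating $U(t_k,r)S^kU(r,t_k)$ in $r$ gives
\begin{equation}\label{gen}
\widetilde S=S^k-\int_{t_k}^Tv_r(t_k)\,dr.
\end{equation}
The field $S^k$ commutes with $\hat e^k$, so we need only estimate commutators
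with $v_r$.

Fix $r$ in the $j$th pulse, where $j>k$, and let $t_k\le t\le r$. Write
$v=v_r(t)=\sum_\beta v^\beta\partial_\beta$. This field has components only in
$z$, and it commutes with $\partial_t+Z_t$. We use the family $\hat e^j$, whose
commutator matrix $\Gamma$ satisfies \eqref{Gamma} for these times. Define a
matrix $E$ by $[\hat e^j_\alpha,v]=\sum_\beta E_{\alpha\beta}\hat e^j_\beta$.
The commutation relation and the Jacobi identity give
\begin{equation}\label{Eeq}
(\partial_t+Z_t)v^\beta=v(Z_t^\beta),\qquad
(\partial_t+Z_t)E=E\Gamma-\Gamma E+v(\Gamma).
\end{equation}
At $t=r$, the nonzero components of $v$ are $S^k\eta_i$. The nonzero entries of
$E$ are $D^j_iS^k\eta_i$, with at most one in each row and column. All of these
are independent of $z$ and are $O(\Lambda^{k-j})$.

Let $\vartheta$ denote any bound of the form $C\Lambda^{k-j}e^{C(r-t)}$. By
\eqref{hyp} and \eqref{coef}, $\sum_\alpha|\partial_\alpha Z_t^\beta|\le C$. So
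Gronwall's inequality along trajectories gives $|v^\beta|\le\vartheta$ for all
$\beta$. By \eqref{Gamma}, $\|v(\Gamma)\|_{\rm rc}\le\vartheta$, and Gronwall's
inequality then gives $\|E\|_{\rm rc}\le\vartheta$.

To improve this to a bound on $\|E\|_*$, write
$e_\alpha=\hat a_\alpha\partial_\alpha$, where $\hat a_\alpha$ is $a_l$ for the
coordinate $\xi_l$ and $1$ for the others. From the definition of $E$,
\[
e_\alpha v^\beta=\hat a_\beta\big(E_{\alpha\beta}
+\delta_{\alpha\beta}\,v(\log\hat a_\beta)\big),
\qquad\text{so}\qquad
\sum_\alpha|e_\alpha v^\beta|\le\vartheta\,\hat a_\beta.
\]
The product rule and \eqref{Gamma} now give
\[
|v(\Gamma_{\alpha\beta})|\le\vartheta[\Gamma_{\alpha\beta}]_2,\qquad
\sum_{\alpha'}|e_{\alpha'}v(\Gamma_{\alpha\beta})|
\le\vartheta\Big([\Gamma_{\alpha\beta}]_2+\sum_lY_{\alpha\beta l}\,a_l\Big).
\]
Thus $\|v(\Gamma)\|_*\le\vartheta$ by Lemma~\ref{lem:mult}. Solving the linear
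equation for $E$ in \eqref{Eeq} by iterating Duhamel's formula, and using
\eqref{prop}, we obtain $\|E\|_*\le\vartheta$.

Passing from $\hat e^j$ to $\hat e^k$ multiplies one block of $E$ by
$\lambda^{j-k}$. Each pulse lasts $2\eps$, and $r-t_k\le(j-k)\tau$. By
\eqref{gen} and \eqref{rates}, we conclude that
$[\hat e^k_\alpha,\widetilde S]
=\sum_\beta\widetilde E_{\alpha\beta}\hat e^k_\beta$, with
\[
\|\widetilde E\|_*\le C\eps\sum_{j>k}
\Big(\frac{\lambda e^{C\tau}}\Lambda\Big)^{j-k}\le C\eps^2.
\]
Finally, $\hat w=\hat e^k\tT^k_sg$ solves
$(\partial_s-\widetilde S)\hat w=\widetilde E\hat w$. The equations for
$e\tT^k_sg$ form a closed subsystem, since $[e_\alpha,\widetilde S]$ has
components only in $z$. As in \eqref{prop}, it follows that $\tT^k_s$ is bounded
for $\|\cdot\|_1$, and hence for $\|\cdot\|_{-1}$. Duhamel's formula and
Gronwall's inequality then give the second assertion.
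\end{proof}

\section{Convergence of Time Averages}\label{sec:av}

Theorem~\ref{main}(a) establishes \eqref{ergo}. Part (b) gives the rate of
Monte Carlo integration, which was observed numerically for a Nos\'e-Hoover
chain in \cite{LLM}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main}(b), let $A\in L^2(\mu)$ and
\[
A_T=\frac1T\int_0^TA(q(t),p(t))\,dt.
\]
With $C$ and $c$ depending only on $K$ and $N$, the following hold.
\begin{enumerate}
\item[(a)] The mean square error satisfies
\[
\int|A_T-\langle A\rangle|^2\,d\nu\le\frac{C\operatorname{Var}_\mu(A)}{mT}.
\]
\item[(b)] For almost every initial condition,
$A_T-\langle A\rangle=o(T^{-1/2}\log^2T)$.
\item[(c)] Let $(q(0),p(0))$ have density $\varrho_0\in L^2(\mu)$ with respect to
$\mu$, and let the other variables be uniformly distributed and independent of
it. Then the density $\varrho_t$ of $(q(t),p(t))$ satisfies
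$\|\varrho_t-1\|\le Ce^{-cmt}\|\varrho_0-1\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), expand the square and integrate the correlation bound. For (c), take
$A=\varrho_0$ in Theorem~\ref{main}(b) and use duality. For (b), we use the
theorem of G\'al and Koksma \cite{GK}: if every sum of $l$ consecutive terms
of a sequence of functions has squared $L^2$ norm at most a fixed multiple of
$l$, then the sum of the first $l$ terms is $o(l^{1/2}\log^2l)$ almost
everywhere. By (a) and stationarity, this applies to the integrals of
$A-\langle A\rangle$ over unit time intervals. The integral of $|A|$ over
$[l,l+1]$ is $o(l^{1/2})$ almost everywhere by the Borel--Cantelli lemma, which
takes care of noninteger $T$.
\end{proof}

A Poincar\'e inequality is necessary for any decay that is uniform over
$L^2(\mu)$. Indeed, suppose that at some time $t$ the autocorrelation of every
real observable is at most half its variance. For $A=A(q)$ we have
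$\dot A=p\cdot\nabla A$, and so
\[
\operatorname{Var}_\mu(A)\le\int|A\circ\varphi_t-A|^2\,d\nu
\le t^2\int|\nabla A|^2\,d\mu.
\]

The results apply to the harmonic oscillator in every dimension, and to every
smooth potential in a periodic box. For an example with constants independent
of $n$, consider the anharmonic crystal
\[
V(q)=\sum_iV_0(q_i)+\sum_{i\sim j}V_1(q_i-q_j)
\]
on a graph of bounded degree. Assume that $V_0''\ge m$, that $V_1''\ge0$, and
that the derivatives of $V_0$ and $V_1$ of orders two to four are bounded. Then
\eqref{hyp} holds uniformly in $n$, and \eqref{poinc} holds by the
Bakry--\'Emery criterion \cite{BGL}. A single value of $N$ thus gives a single
exponential rate for crystals of every size.

The result has three limits. The hypothesis \eqref{hyp} excludes singular
interactions, such as the Lennard-Jones potential without a soft core. The
constants have not been optimized, and the theorem concerns the exact flow
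rather than a discretization. Finally, the proof uses the uniform
hyperbolicity of the forcing, so it does not decide whether Nos\'e-Hoover
chains with moderate masses are ergodic.

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack,
\emph{Variational methods for the kinetic Fokker--Planck equation},
Anal. PDE 17 (2024).

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Butler} L. T. Butler,
\emph{Invariant tori for multi-dimensional integrable Hamiltonians coupled to a
single thermostat}, arXiv:2107.06830.

\bibitem{CLO} G. Canestrari, C. Liverani and S. Olla,
\emph{Heat equation from a deterministic dynamics}, preprint, 2023.

\bibitem{CLW} Y. Cao, J. Lu and L. Wang,
\emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin
dynamics}, Arch. Ration. Mech. Anal. 247 (2023).

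\bibitem{CF} R. Castorrini and K. Fernando,
\emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and
exponential mixing}, arXiv:2611.06314.

\bibitem{CL} R. Castorrini and C. Liverani,
\emph{Quantitative statistical properties of two-dimensional partially
hyperbolic systems}, Adv. Math. 409 (2022).

\bibitem{CDO} S. Chen, J. Dick and A. B. Owen,
\emph{Consistency of Markov chain quasi-Monte Carlo on continuous state
spaces}, Ann. Statist. 39 (2011).

\bibitem{Dolgopyat} D. Dolgopyat,
\emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).

\bibitem{FMF} I. Fukuda, K. Moritsugu and Y. Fukunishi,
\emph{On ergodicity for multi-dimensional harmonic oscillator systems with
Nos\'e-Hoover type thermostat}, arXiv:2008.07917.

\bibitem{GK} I. S. G\'al and J. F. Koksma,
\emph{Sur l'ordre de grandeur des fonctions sommables}, Indag. Math. 12 (1950).

\bibitem{GMT} P. Giulietti, S. Marmi and M. Tanzi,
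\emph{Random-like properties of chaotic forcing}, arXiv:2104.06434.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub,
\emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Hoover} W. G. Hoover,
\emph{Canonical dynamics: equilibrium phase-space distributions},
Phys. Rev. A 31 (1985).

\bibitem{Snook16} W. G. Hoover and C. G. Hoover,
\emph{Singly-thermostated ergodicity in Gibbs' canonical ensemble and the 2016
Ian Snook Prize}, Comput. Methods Sci. Technol. 22 (2016).

\bibitem{Snook24} W. G. Hoover and C. G. Hoover,
\emph{2024 Snook Prize problem: ergodic algorithms' mixing rates},
Comput. Methods Sci. Technol. 29 (2023).

\bibitem{KM} D. Kelly and I. Melbourne,
\emph{Deterministic homogenization for fast-slow systems with chaotic noise},
J. Funct. Anal. 272 (2017).

\bibitem{KBB} D. Kusnezov, A. Bulgac and W. Bauer,
\emph{Canonical ensembles from chaos}, Ann. Physics 204 (1990).

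\bibitem{LLM} F. Legoll, M. Luskin and R. Moeckel,
\emph{Non-ergodicity of the Nos\'e-Hoover thermostatted harmonic oscillator},
Arch. Ration. Mech. Anal. 184 (2007).

\bibitem{LLM2} F. Legoll, M. Luskin and R. Moeckel,
\emph{Non-ergodicity of Nos\'e-Hoover dynamics}, Nonlinearity 22 (2009).

\bibitem{LNT} B. Leimkuhler, E. Noorizadeh and F. Theil,
\emph{A gentle stochastic thermostat for molecular dynamics},
J. Stat. Phys. 135 (2009).

\bibitem{Liverani} C. Liverani,
\emph{On contact Anosov flows}, Ann. of Math. 159 (2004).

\bibitem{MKT} G. J. Martyna, M. L. Klein and M. Tuckerman,
\emph{Nos\'e-Hoover chains: the canonical ensemble via continuous dynamics},
J. Chem. Phys. 97 (1992).

\bibitem{ME} I. Murray and L. T. Elliott,
\emph{Driving Markov chain Monte Carlo with a dependent random stream},
arXiv:1204.3187.

\bibitem{Neal} R. M. Neal,
\emph{How to view an MCMC simulation as a permutation, with applications to
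parallel simulation and improved importance sampling}, arXiv:1205.0070.

\bibitem{NBW} K. Neklyudov, R. Bondesan and M. Welling,
\emph{Deterministic Gibbs sampling via ordinary differential equations},
arXiv:2106.10188.

\bibitem{Nose} S. Nos\'e,
\emph{A unified formulation of the constant temperature molecular dynamics
methods}, J. Chem. Phys. 81 (1984).

\bibitem{PB} P. K. Patra and B. Bhattacharya,
\emph{Nonergodicity of the Nos\'e-Hoover chain thermostat in computationally
achievable time}, Phys. Rev. E 90 (2014).

\bibitem{RW} M. R\"ockner and F.-Y. Wang,
\emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov
semigroups}, J. Funct. Anal. 185 (2001).

\bibitem{TBS} D. Tapias, A. Bravetti and D. P. Sanders,
\emph{Ergodicity of one-dimensional systems coupled to the logistic
thermostat}, Comput. Methods Sci. Technol. 23 (2017).

\bibitem{Tsujii} M. Tsujii,
\emph{Decay of correlations in suspension semi-flows of angle-multiplying
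maps}, Ergodic Theory Dynam. Systems 28 (2008).

\end{thebibliography}

\end{document}
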